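\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\newcommand{\tC}{{\widetilde C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}

\title[Theta-duality for Prym--Brill--Noether loci]{Theta-duality for the higher Prym--Brill--Noether loci and a Torelli Theorem}
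\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V^r$ be the Brill--Noether loci of an \'etale double covering of smooth complex curves, and let $\Sigma_d$ be the sum of $d$ copies of the Abel--Prym curve. We show that the theta-dual of $\Sigma_{r-1}$ is always the scheme $V^r$, and that the theta-dual of $V^r$ is the reduced scheme $\Sigma_{r-1}$ whenever $V^r$ is non-empty of the expected dimension. The case $r=2$ is a theorem of Lahoz and Naranjo. We deduce that such a $V^r$ determines the covering, even as an abstract scheme if its dimension is at least $2$. For every $r\ge 3$ both conclusions fail if the curve is only assumed to be non-hyperelliptic.
\end{abstract}

\maketitle

\section*{Introduction}

The Prym variety $(P,\Xi)$ of an \'etale double covering $\pi:\tC\to C$ of a curve of genus $g$ contains, up to translation, two natural series of subschemes. The first consists of the sums $\Sigma_d$ of $d$ copies of the Abel--Prym curve. The second consists of the Brill--Noether loci
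\[
V^r=\{L \mid \Nm L=\omega_C,\ h^0(L)\ge r+1,\ h^0(L)\equiv r+1 \bmod 2\}
\]
of Welters \cite{W1}. We give $\Sigma_d$ the reduced structure. On $V^r$ we use the Pfaffian structure of De Concini and Pragacz \cite{DP}, which agrees with that of Welters away from $V^{r+2}$. The expected dimension of $V^r$ is
\[
\rho=g-1-\binom{r+1}{2}.
\]
If $\rho\ge0$, then $V^r$ is non-empty \cite{Be}. For a general covering it has dimension $\rho$, and it is empty when $\rho<0$ \cite{W1}.

The two series are linked by the theta-dual $T(Z)=\{a\mid a+Z\subset\Xi\}$, which Pareschi and Popa \cite{PP} endowed with a scheme structure. For $C$ non-hyperelliptic of genus $g\ge4$, Lahoz and Naranjo \cite{LN} proved the equalities of schemes $T(\tC)=V^2$ and $T(V^2)=\tC$; the first was known for sets by \cite{CLV}. They deduced that the pair $(P,V^2)$ determines the covering if $g>4$. For the locus $V^3$ of stable singularities of $\Xi$ there are partial results. Welters \cite{W3} showed that $\Sigma_2=\tC-\tC$ is the two-dimensional part of $T(V^3)$ for a general covering of large genus. Debarre \cite[Cor.~4.6]{D1} obtained $T(V^3)=\tC-\tC$ for general tetragonal curves of large genus. We know of no computation of $T(V^r)$ for $r\ge4$. Here we treat all $r$, over the complex numbers.

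\begin{thmABC}\label{A}
Let $\tC\to C$ be a connected \'etale double covering of a smooth projective curve of genus $g\ge2$, and let $r\ge1$.
\begin{enumerate}
\item $T(\Sigma_{r-1})=V^r$ as schemes.
\item If $\dim V^r=\rho\ge0$, then $T(V^r)=\Sigma_{r-1}$ as schemes.
\end{enumerate}
\end{thmABC}

\begin{thmABC}\label{B}
Assume that $r\ge2$ and $\dim V^r=\rho\ge0$. Among the \'etale double coverings of curves of genus $g$, the covering $\tC\to C$ is determined by each of the following:
\begin{enumerate}
\item the triple $(P,\Xi,V^r)$;
\item the pair $(P,V^r)$, if $\rho\ge1$;
\item the abstract scheme $V^r$, if $\rho\ge2$.
\end{enumerate}
\end{thmABC}

The scheme $V^r$ may be reducible, non-reduced or finite. For $r=2$ the hypothesis holds for all non-hyperelliptic curves of genus $g\ge4$ \cite[Thm.~2.2]{CLV}, so we recover the results of \cite{LN} over $\mathbb C$ (they are proved there in characteristic $\neq2$). Part (3) of Theorem~\ref{B} goes further already in this case. For every $(g,r)$ with $\rho\ge0$, the hypothesis holds for a general covering. By Jensen \cite[Thm.~1.3]{Je} it also holds for a general covering of a $k$-gonal curve if $k\ge\max(3,r+1)$. For $r=3$ we verify it for \emph{every} covering of a curve of genus $g\ge11$ without a $g^1_4$ (Proposition~\ref{stable}). Thus $T(V^3)=\tC-\tC$ for all these coverings, and for a general covering of any genus $g\ge7$.

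One might hope that, as for $r=2$, it is enough to exclude hyperelliptic curves. This is false, and no bound on the gonality that is independent of $r$ would suffice.

\begin{thmABC}\label{C}
\begin{enumerate}
\item For all $r\ge3$ and $g$ with $\rho\ge0$, there are infinitely many non-isomorphic coverings of non-hyperelliptic curves of genus $g$ which have the same triple $(P,\Xi,V^r)$ and satisfy $\dim T(V^r)>\dim\Sigma_{r-1}$.
\item Given $k$, there is an $r_0$ such that for $r\ge r_0$ and all large $g$, some covering of a curve of genus $g$ and gonality at least $k$ satisfies $\dim T(V^r)>\dim\Sigma_{r-1}$.
\end{enumerate}
\end{thmABC}

For $r\ge4$ we do not know whether a bound on the gonality depending on $r$ forces $\dim V^r=\rho$.

We now describe the method. In \cite{LN} the sheaf $\cI_{V^2}(\Xi)$ is identified with a Picard sheaf. For general $r$ we compare $\cI_{V^r}(\Xi)$ with the exterior powers of the Picard complex, whose Fourier--Mukai transforms live on the $\Sigma_d$. The error terms are of two kinds. Those of the first kind are shifted exterior powers, with transforms in positive degrees. Those of the second kind carry a negative twist by $\Xi$, and their transforms lie in negative degrees when $\rho\ge0$. The theta-dual is read off in degree $0$, so neither kind contributes.

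This decomposition is suggested by the linear strands of the local resolution of a Pfaffian ideal \cite{JPW,Sa}. We need a global version. We construct it by the push-forward technique of Kempf and Lascoux (see \cite{Wey}), choosing one vector of the kernel at a time. For Jacobians, the cohomological study of the ideal of $\Sing\Theta$ goes back to Green \cite{Gr} and Welters \cite{W2}.

\section{Notation and preliminaries}

Curves are smooth, projective and connected. We often omit pull-backs of vector bundles from the notation. An object of a derived category is \emph{built from} a collection of objects if it belongs to the smallest class that contains the collection and $0$ and is closed under extensions and direct summands. Shifts are not allowed in this process.

\subsection{Prym varieties}
Our reference is \cite{M2}. Let $\sigma$ be the involution of $\tC$ and put $n=g-1=\dim P$. The kernel of the norm is $P\cup P'$, and $\Nm^{-1}(\omega_C)=P^+\cup P^-$ according to the parity of $h^0$. The theta divisor of $\tC$ cuts out $2\Xi$ on $P^+$. We write $\Pic\tC$ additively when translating. The variety $\Sigma_d$ is the image of
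\[
u_d:\tC^{(d)}\to P\cup P',\qquad E\mapsto\cO_{\tC}(E-\sigma E).
\]
The curve $\Sigma_1$ generates $P$, so adding it to a proper subvariety raises the dimension by one. In particular $\dim\Sigma_d=\min(d,n)$.

\subsection{Lagrangian pairs}
A \emph{pair of rank $N$} on a variety $Y$ consists of two Lagrangian subbundles $U,W$ of an orthogonal bundle $\cV$ of rank $2N$, with $\dim U_y\cap W_y\equiv N \bmod 2$ for all $y$. It defines a complex in degrees $-1$ and $0$,
\[
\cG=[\,U\xrightarrow{\ \beta\ }\cV/W=W^*\,].
\]
The terms of degree $-i$ of $\Lambda^j\cG$ and $S^j\cG$ are $S^iU\otimes\Lambda^{j-i}W^*$ and $\Lambda^iU\otimes S^{j-i}W^*$ respectively.

Locally there is a Lagrangian $W'$ transverse to $U$ and $W$. Then $U$ is the graph of a skew map $\phi:W\to W'\cong W^*$, and $\beta$ is identified with $\phi$. We call the pair \emph{versal} if, locally, the matrix of $\phi$ defines a smooth morphism from $Y$ to the space of skew matrices.

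For a versal pair and $k\equiv N \bmod 2$, $0\le k\le N$, let $Y_k$ be the reduced locus where $\dim U\cap W\ge k$, and let $I_k$ be its ideal. It is classical that $I_k$ is generated by the Pfaffians of size $N-k+2$ of $\phi$, and that $Y_k$ is Cohen--Macaulay of codimension $\binom k2$ with rational singularities \cite[\S6.4]{Wey}. For $k\le1$ we have $I_k=0$. We define a line bundle by
\[
\cO(-1)=I_2\quad(N\text{ even}),\qquad \cO(-1)=\ker\beta\quad(N\text{ odd});
\]
the second sheaf is invertible because it is reflexive of rank one. In both cases
\begin{equation}\label{square}
\cO(2)\cong\det U^*\otimes\det W^*.
\end{equation}
For $N$ even, the reason is that $\det\phi$ is the square of the Pfaffian. For $N$ odd, the cokernel of $\beta$ is dual to its kernel outside $Y_3$, which has codimension $3$.

\subsection{The schemes $V^r$}\label{schemes}
Let $A$ be the component $P^\pm$ containing $V^r$, and let $q$ denote the projections onto $A$. Choose a Poincar\'e bundle $\cL$ on $\tC\times A$ whose norm is the pull-back of $\omega_C$. Its restrictions $\cL_x$ to $\{x\}\times A$ satisfy $\cL_x\otimes\cL_{\sigma x}\cong\cO_A$, so they lie in $\Pic^0A$.

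Take $D=x_1+\dots+x_N$ with the $\pi(x_i)$ distinct, $N>2g+r$ and $N\equiv r+1\bmod2$. Put
\[
\cV=q_*\bigl(\cL(D)/\cL(-\sigma D)\bigr)=\bigoplus_i(W_i\oplus W_i'),\qquad W_i=\cL_{\sigma x_i},\quad W'_i=\cL(D)_{x_i}.
\]
The quadratic form $s\mapsto\sum_i\operatorname{Res}_{\pi(x_i)}\Nm(s)$ makes $\cV$ an orthogonal sum of $N$ hyperbolic planes. The subbundles $U=q_*\cL(D)$ and $W=\bigoplus W_i$ are Lagrangian, and their fibres at $L$ meet in $H^0(L)$. For this pair, Serre duality and $\omega_{\tC}\otimes\cL^{-1}\cong\sigma^*\cL$ give
\begin{equation}\label{picard}
\cG\cong\bR q_*\cL[1]\cong(\bR q_*\cL)^\vee.
\end{equation}

Let $Y\to A$ be the bundle of Lagrangian subspaces of $\cV$ in the family of $W$. The tautological subbundle and $W$ form a versal pair on $Y$, and $U$ defines a section $f:A\to Y$. We set
\[
V^r=f^{-1}(Y_{r+1}),\qquad \cO_A(1)=f^*\cO(1).
\]
Then $V^1=\Xi$. By \eqref{square} and \eqref{picard}, $\cO_A(1)$ represents the principal polarization.

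This is a variant of the construction of Mumford \cite{M1} used in \cite{DP}, which starts from $\cL(E)/\cL(-E)$ for a reduced $\sigma$-invariant divisor $E$. If $E\ge D$, our pair is the reduction of Mumford's along the isotropic subbundle $q_*(\cL(-\sigma D)/\cL(-E))$. On the Lagrangians that meet this subbundle trivially, reduction is a smooth map preserving $\dim U\cap W$. So our scheme structure is that of \cite{DP}, and it does not depend on $D$.

\subsection{Theta-duality}
Let $Z$ be a closed subscheme of one of $P,P',P^+,P^-$, and let $Q$ be the one among these four with $Z+Q\subset P^+$. The closed subscheme $T(Z)\subset Q$ is characterized as follows \cite[Prop.~2.5]{GL}: a morphism $S\to Q$ factors through $T(Z)$ exactly when the sum map $Z\times S\to P^+$ factors through $\Xi$. Hence $Z'\subset T(Z)$ if and only if $Z\subset T(Z')$. If $Z$ is reduced and $Z_0$ is a dense set of closed points of $Z$, then
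\begin{equation}\label{dense}
T(Z)=\bigcap_{z\in Z_0}(\Xi-z)
\end{equation}
as schemes, since a function on $Z\times S$ vanishing on every $\{z\}\times S$ with $z\in Z_0$ is zero.

\subsection{Fourier--Mukai transform}
Let $\cP$ be a Poincar\'e bundle on $A\times\widehat A$, where $\widehat A=\Pic^0A$. We use the contravariant functor
\[
\Phi(F)=\bigl(\bR\,\mathrm{pr}_{2*}(\mathrm{pr}_1^*F\otimes\cP)\bigr)^\vee\cong\bR\,\mathrm{pr}_{2*}(\mathrm{pr}_1^*F^\vee\otimes\cP^{-1})[n].
\]
It has the following properties.
\begin{itemize}
\item[(F1)] The derived fibre of $\Phi(F)$ at $\alpha$ is $\bR\Gamma(F\otimes\alpha)^*$. So if $H^i(F\otimes\alpha)=0$ for all $i<k$ and all $\alpha$, then $\Phi(F)$ lies in degrees $\le-k$.
\item[(F2)] Let $v:Z\to\widehat A$ be a morphism from a smooth projective variety and $M$ a line bundle on $Z$. If $F^\vee\cong\bR q_*((1\times v)^*\cP\otimes M)$, then $\Phi(F)\cong\bR v_*M$. This is Mukai's inversion theorem \cite[Thm.~2.2]{Mu}.
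\item[(F3)] Let $Z\subset A$, and identify $Q$ with $\widehat A$ by $a\mapsto\cO_A(\Xi-a)(-1)$. Then $\cH^0\Phi(\cI_Z(1))$ is a line bundle on the scheme $T(Z)$; see \cite[Cor.~4.3]{PP} and \cite[Prop.~2.6]{GL}.
\end{itemize}

\section{Theta-dual of the sums of the Abel--Prym curve}

As an equality of sets, the first part of Theorem~\ref{A} follows from Mumford's parity argument (see \cite[Lemma~2.1]{CLV} for $r=2$). To obtain the scheme structure, we recognize each Pfaffian as the equation of a translate of $\Xi$.

\begin{thm}\label{first}
For every $d\ge0$ we have $T(\Sigma_d)=V^{d+1}$ as schemes.
\end{thm}

\begin{proof}
Put $r=d+1$ and fix $L_0\in A$. Since $L_0+\Sigma_N=P^+$, a general $D$ satisfies $h^0(L_0(D-\sigma D))=0$. At a point $L$, the Lagrangian $W'=\bigoplus W_i'$ meets $U$ in $H^0(L(D-\sigma D))$. So near $L_0$ the bundle $U$ is the graph of a skew matrix $\phi:W\to W'$, whose rows and columns are indexed by the points of $D$.

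Let $E\le D$ be effective of degree $d$. Apply the construction of \S\ref{schemes} to the family $\cL(E-\sigma E)$ of points of $P^+$ and to the divisor $D-E$. The orthogonal bundle is now the sum of the planes with $x_i\notin E$. The first Lagrangian is $q_*\cL(D-\sigma E)$, which consists of the elements of $U$ whose components in $W_i$ vanish for $x_i\in E$. Hence the new skew matrix is obtained from $\phi$ by deleting the rows and columns of $E$. Its Pfaffian is therefore a local equation of $\Xi-u_d(E)$. As $E$ varies we get all the Pfaffians of size $N-d$, so near $L_0$
\[
V^{d+1}=\bigcap_{E\le D}\bigl(\Xi-u_d(E)\bigr).
\]
As $D$ varies, the points $u_d(E)$ fill a dense subset of $\Sigma_d$. By \eqref{dense}, the schemes $V^{d+1}$ and $T(\Sigma_d)$ have the same ideal in $\cO_{A,L_0}$.
\end{proof}

\section{Pfaffian ideals and exterior powers}

In this section $(\cV,U,W)$ is any versal pair of rank $N$ on a variety $Y$. For $0\le d\le N-2$ with $d\equiv N\bmod2$, put
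\[
\cJ_d=(I_{d+2}/I_d)(1).
\]
For any $d\ge0$ let $h_d=\binom{d+2}2-1$. We denote by $\cN_d$ the class of objects built from the shifted bundles
\begin{equation}\label{block}
\Lambda^{a_1}U\otimes\dots\otimes\Lambda^{a_m}U\otimes(W^*)^{\otimes b}(-s)[i],\qquad s\ge1,\quad s+m\le d,\quad i\le h_d.
\end{equation}
There is no restriction on $a_1,\dots,a_m,b\ge0$. We denote by $\cE_d$ the class of objects built from $\cN_d$ and from the $\Lambda^j\cG[i]$ with $j\ge0$, $i\ge1$ and $i+j\le d$. Our goal is the following statement.

\begin{prop}\label{key}
There is a morphism $\Lambda^d\cG\to\cJ_d$ whose cone belongs to $\cE_d$.
\end{prop}

For $d=0$ we have $\cJ_0=\cO_Y$ and there is nothing to prove. From now on $N\ge3$.

\subsection{Reduction along a line}
Let $\PP(W)$ be the bundle of lines in $W$, with tautological subbundle $\ell$. Let $X\subset\PP(W)$ be the subscheme where $\ell\subset U$, and let $p:X\to Y$ be the projection. On $X$ we have the pair of rank $N-1$
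\[
\ov\cV=\ell^\perp/\ell,\qquad\ov U=U/\ell,\qquad\ov W=W/\ell.
\]
When $Y$ is the space of skew matrices, $X$ is the vector bundle $\Lambda^2\ov W^*$ over $\PP^{N-1}$, and $\ov\phi$ is the tautological form. So in general $X$ is smooth and the new pair is versal. We write $X_k$ for its degeneracy loci and mark the other objects attached to it with a bar. Put
\[
\Psi(F)=\bR p_*(F\otimes\ell^{-1}).
\]

\begin{lem}\label{recursion}
We have $\ov\cO(1)\cong p^*\cO(1)\otimes\ell$, and $\Psi(\ov\cJ_{d-1})\cong\cJ_d$ for $d\ge1$.
\end{lem}

\begin{proof}
If $N$ is odd, $\ker\beta$ is locally generated by the vector of Pfaffians of size $N-1$. On $X$ this vector is the Pfaffian of $\ov\phi$ times a generator of $\ell$. Thus $p^*\cO(-1)=\ell\otimes\ov\cO(-1)$.

If $N$ is even, we may remove $X_3=p^{-1}(Y_4)$, which has codimension $3$. On $Y_2\setminus Y_4$ the intersection $K=U\cap W$ is a bundle of rank $2$. The derivative of $\beta$ identifies the conormal bundle $\cO(-1)|_{Y_2}$ with $\Lambda^2K$. Hence $\ov\cO(-1)=K/\ell=p^*\cO(-1)\otimes\ell^{-1}$.

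For $k\ge1$, the variety of $k$-dimensional subspaces of $U\cap W$ is a desingularization of $Y_k$. The corresponding desingularization of $X_{k-1}$ is a $\PP^{k-1}$-bundle over it. The singularities being rational, $\bR p_*\cO_{X_{k-1}}=\cO_{Y_k}$. Taking $k=d$ and $k=d+2$ we get $\bR p_*(\ov I_{d+1}/\ov I_{d-1})=I_{d+2}/I_d$. The projection formula concludes.
\end{proof}

\subsection{The sheaves $R_t$}
Put $R_t=p_*\ell^{-t}$ for $t\ge-1$.

\begin{lem}\label{Rt}
\begin{enumerate}
\item For $t\ge-1$ the higher direct images of $\ell^{-t}$ under $p$ vanish.
\item If $N$ is odd, $R_{-1}=\cO(-1)$ and $R_0=\cO$. If $N$ is even, $R_{-1}=0$ and $R_0=\cO/\cO(-1)$.
\item For $t\ge1$, the only cohomology sheaves of $S^t\cG$ are $\cH^0=R_t$ and $\cH^{-1}=R_{t-2}$. These identifications respect multiplication by $W^*$.
\item $R_t$ is built from $\cO(-1)[t+1]$ and objects $\Lambda^aU\otimes S^bW^*[i]$ with $i\le t$.
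\end{enumerate}
\end{lem}

\begin{proof}
Locally over $Y$, the variety $X$ is the zero scheme in $\PP(W)$ of the regular section $\phi(\ell,\cdot)$ of $(W/\ell)^*\otimes\ell^{-1}$. The Koszul resolution of $\ell^{-t}|_X$ has the term $\Omega_{\PP^{N-1}}^{N-1-i}(N-2i+t)$ in degree $-i$, for $0\le i\le N-1$. Let $t\ge-1$. By Bott's formula this term can have higher cohomology only if $2i=N+t$. That cohomology has rank one and lies in total degree $-1-t\le0$. This gives (1).

For $t=-1$ no term has sections. So $R_{-1}$ is zero for $N$ even and invertible for $N$ odd. In the latter case it equals $\ker\beta$ outside $Y_3$, hence everywhere. For $t=0$ the only contribution in degree $0$ comes from $i=0$. So $\cO_Y\to R_0$ is surjective, and its kernel is the ideal of $p(X)$. This gives (2).

Let $K^\bullet$ be the Koszul complex of the global map $U\otimes\ell\to\cO$ on $\PP(W)$. Locally it is the tensor product of the resolution above with $[\ell^2\xrightarrow{0}\cO]$. So its only cohomology sheaves are $\cH^0=\cO_X$ and the excess bundle
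\[
\cH^{-1}=\ker\bigl(U\otimes\ell|_X\to\cI_X/\cI_X^2\bigr)=\ell^2|_X.
\]
For $t\ge1$ the terms $\Lambda^iU\otimes\ell^{i-t}$ of $K^\bullet\otimes\ell^{-t}$ have no higher direct images on $Y$, and their direct images form the complex $S^t\cG$. Together with (1), this gives (3).

By (3), $R_t$ is an extension of $R_{t-2}[2]$ by $S^t\cG$. So (4) follows from (2) by induction.
\end{proof}

\subsection{The negative terms}

\begin{lem}\label{negative}
For $d\ge1$, the functor $\Psi$ sends $\ov\cN_{d-1}$ into $\cN_d$.
\end{lem}

\begin{proof}
On $X$ we have the finite right resolutions
\begin{gather*}
0\to\Lambda^a\ov U\to\Lambda^{a+1}U\otimes\ell^{-1}\to\Lambda^{a+2}U\otimes\ell^{-2}\to\cdots,\\
0\to\ov W^*\to W^*\to\ell^{-1}\to0,
\end{gather*}
and $\ov\cO(-s)=\cO(-s)\otimes\ell^{-s}$. Let $\ov B[i]$ be a generator \eqref{block} of $\ov\cN_{d-1}$, with invariants $s$ and $m$. Tensoring these resolutions gives a right resolution of $\ov B\otimes\ell^{-1}$. Its term of degree $e$ is a sum of bundles $B\otimes\ell^{-t}$, where $t=s+m+1+e$ and $B$ is a bundle on $Y$ as in \eqref{block} with the same $s$ and $m$. Hence $\Psi(\ov B[i])$ is built from objects $B\otimes R_t[i-e]$.

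Now expand $R_t$ by Lemma~\ref{Rt}(4). This raises either $s$ or $m$ by one, and the resulting shifts are at most
\[
i-e+t+1=i+s+m+2\le h_{d-1}+d+1=h_d.\qedhere
\]
\end{proof}

\subsection{The exterior powers}

\begin{lem}\label{wedge}
For $j\ge1$ there is a morphism $\Lambda^j\cG\to\Psi(\Lambda^{j-1}\ov\cG)$ whose cone $\Gamma_j$ is built from
\[
\Lambda^e\cG(-1)[2]\quad(e\le j-1),\qquad\Lambda^e\cG(-1)[3]\quad(e\le j-2),
\]
and, only if $j\ge2$, from $\cO[1]$ and $\cO[2]$.
\end{lem}

\begin{proof}
Consider the complex $\cG'=[U\to\ov W^*]$ on $X$. It is the kernel of $\cG\to\ell^{-1}$, and $\ov\cG$ is its quotient by $\ell[1]$. So we have exact sequences of complexes
\begin{gather}
0\to\Lambda^j\cG'\to\Lambda^j\cG\to\Lambda^{j-1}\cG'\otimes\ell^{-1}\to0,\label{s1}\\
0\to\Lambda^{j-2}\cG'\otimes\ell[1]\to\Lambda^{j-1}\cG'\to\Lambda^{j-1}\ov\cG\to0.\label{s2}
\end{gather}
They induce morphisms
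\begin{equation}\label{two}
\Lambda^j\cG\to\Psi(\Lambda^{j-1}\cG')\to\Psi(\Lambda^{j-1}\ov\cG),
\end{equation}
and we take the composite. Put $Q_j=\bR p_*\Lambda^j\cG'$, so that $Q_{-1}=0$ and $Q_0=R_0$. By \eqref{s2}, the second arrow of \eqref{two} has cone $Q_{j-2}[2]$.

To study the first arrow, let $M=\bigoplus_{t\ge0}M_t$ be a graded dg module over $\Sym\cG$. Denote by $\Kos_j(M)$ the total complex of the Koszul complex
\[
\Lambda^j\cG\otimes M_0\to\Lambda^{j-1}\cG\otimes M_1\to\dots\to M_j,
\]
with the first term in position $0$. The functor $\Kos_j$ preserves exact sequences and quasi-isomorphisms, and $\Kos_j(\Sym\cG)$ is acyclic for $j\ge1$.

Splicing the sequences \eqref{s1} and using Lemma~\ref{Rt}(1), we find $Q_j=\Kos_j(\bigoplus_{t\ge0}R_t)$. In the same way,
\[
\Psi(\Lambda^{j-1}\cG')=[\Lambda^{j-1}\cG\otimes R_1\to\dots\to R_j].
\]
By Lemma~\ref{Rt}(3), the cohomology of $\Sym\cG$ consists of the two graded modules
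\[
H^0=\cO\oplus R_1\oplus R_2\oplus\cdots,\qquad H^{-1}=0\oplus R_{-1}\oplus R_0\oplus\cdots.
\]
Put $Q_j'=\Kos_j(H^0)$. Then the first arrow of \eqref{two} has cone $Q'_j[1]$.

The acyclicity of $\Kos_j(\Sym\cG)$ gives $Q_j'\cong\Kos_j(H^{-1})[2]$. The complex $\Kos_j(H^{-1})$ has the subcomplex $Q_{j-2}[-2]$, with quotient $\Lambda^{j-1}\cG\otimes R_{-1}[-1]$. Also, $H^0$ and $\bigoplus_{t\ge0}R_t$ differ only for $t=0$. Thus for $j\ge1$ there are exact triangles
\begin{gather*}
Q_{j-2}\to Q'_j\to\Lambda^{j-1}\cG\otimes R_{-1}[1],\\
Q'_j\to Q_j\to\Lambda^j\cG\otimes\ker(\cO\to R_0)[1].
\end{gather*}
By Lemma~\ref{Rt}(2) and induction, $Q_j$ is built from $\cO$ and the $\Lambda^e\cG(-1)[1]$ with $e\le j$. Since $\Gamma_j$ is built from $Q_{j-2}[1]$, $\Lambda^{j-1}\cG\otimes R_{-1}[2]$ and $Q_{j-2}[2]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on $d$, for all versal pairs at once. Let $d\ge1$.

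First, $\Gamma_j[i]\in\cE_d$ whenever $j\ge1$, $i\ge0$ and $i+j\le d$. Indeed, the terms of the twisted complexes in Lemma~\ref{wedge} are summands of bundles $U^{\otimes m}\otimes(W^*)^{\otimes b}(-1)$ with $m\le d-1$. They occur in $\Gamma_j[i]$ with shifts at most $i+j+1\le d+1\le h_d$. The objects $\cO[i+1]$ and $\cO[i+2]$ occur only if $j\ge2$, and then $i+2\le d$.

If moreover $i\ge1$, it follows that $\Psi(\Lambda^{j-1}\ov\cG[i])\in\cE_d$, because this object is an extension of $\Gamma_j[i]$ by $\Lambda^j\cG[i]$. Together with Lemma~\ref{negative}, this shows that $\Psi(\ov\cE_{d-1})\subset\cE_d$.

By the induction hypothesis and Lemma~\ref{recursion}, both arrows in
\[
\Lambda^d\cG\to\Psi(\Lambda^{d-1}\ov\cG)\to\Psi(\ov\cJ_{d-1})\cong\cJ_d
\]
have their cones in $\cE_d$. So does the composite.
\end{proof}

\section{Picard complexes and theta-dual of $V^r$}

We return to the versal pair of \S\ref{schemes} and the section $f:A\to Y$. For a complex $F$ on $Y$ we abbreviate $\Phi(\bL f^*F)$ to $\Phi(F)$.

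\subsection{Transforms of the two kinds of terms}
Let $S_j$ be the reduced image of
\[
v_j:\tC^{(j)}\to\widehat A,\qquad y_1+\dots+y_j\mapsto\cL_{y_1}\otimes\dots\otimes\cL_{y_j}.
\]
Under the principal polarizations, the dual of the inclusion $P\subset J\tC$ is $1-\sigma$. So $v_j$ is $u_j$ followed by an isomorphism of the ambient varieties. Since $\cL_x\otimes\cL_{\sigma x}$ is trivial, $S_{j-2}\subset S_j$.

\begin{lem}\label{transforms}
\begin{enumerate}
\item $\Phi(\Lambda^j\cG)\cong\bR v_{j*}M_j$ for a line bundle $M_j$ on $\tC^{(j)}$.
\item If $s\ge1$, $a,b\ge0$ and $\alpha\in\widehat A$, then $H^i(A,U^{\otimes a}\otimes(W^*)^{\otimes b}(-s)\otimes\alpha)=0$ for $i<n$.
\item If $F\in\cN_d$, then $\Phi(F)$ lies in degrees $\le h_d-n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The anti-invariant part of the direct image of $\cL^{\boxtimes j}$ on $\tC^{(j)}\times A$ is a line bundle $\cL^{(j)}$, whose classifying map is $v_j$. The K\"unneth formula and \eqref{picard} give $\bR q_*\cL^{(j)}\cong\Lambda^j\bR q_*\cL\cong(\Lambda^j\cG)^\vee$. Now apply (F2).

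(2) As $W$ is a sum of elements of $\widehat A$, we may assume $b=0$. We have $U^{\otimes a}=\bR q_*(\cL(D)^{\boxtimes a})$, so the group in question is $H^i$ of the line bundle $\cL(D)^{\boxtimes a}\otimes\alpha(-s)$ on $\tC^a\times A$. This bundle is anti-ample on the fibres of the projection to $\tC^a$. Hence its direct images on $\tC^a$ vanish in degrees less than $n$.

(3) This follows from (2) and (F1).
\end{proof}

\subsection{The equality $T(V^r)=\Sigma_{r-1}$}
Assume $\rho\ge0$, which is the same as $h_{r-1}\le n-1$. For $0\le d\le r-1$ with $d\equiv r-1\bmod2$, put
\[
\cT_d=\cH^0\Phi(I_{d+2}(1)).
\]

\begin{prop}\label{support}
The sheaf $\cT_d$ is annihilated by the ideal of $S_d$. At the generic point of $S_d$ it is isomorphic to $v_{d*}M_d$.
\end{prop}

\begin{proof}
Let $E$ be the cone in Proposition~\ref{key}. It is built from objects of $\cN_d$ and from objects $\Lambda^j\cG[i]$ with $i\ge1$ and $j<d$. By Lemma~\ref{transforms}, the transforms of the former lie in degrees $\le-1$. Those of the latter lie in degrees $\ge1$ and are supported on $S_j$. So $\cH^0\Phi(E)=0$, and the support of $\cH^1\Phi(E)$ has dimension less than $d=\dim S_d$. We obtain an exact sequence
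\[
0\to\cH^0\Phi(\cJ_d)\to v_{d*}M_d\to\cH^1\Phi(E).
\]
Therefore $\cH^0\Phi(\cJ_d)$ is a torsion-free $\cO_{S_d}$-module, generically equal to $v_{d*}M_d$. For $d\le1$ we have $\cJ_d=I_{d+2}(1)$, and we are done.

Let $d\ge2$. The sheaf $I_d(1)$ is built from the $\cJ_e$ with $e\le d-2$, and $h_e\le n-2$ for these $e$. So $\cH^{-1}\Phi(I_d(1))=0$, again by Proposition~\ref{key} and Lemma~\ref{transforms}. Hence the sequence
\[
0\to\cH^0\Phi(\cJ_d)\to\cT_d\to\cT_{d-2}
\]
is exact. By induction $\cT_{d-2}$ is annihilated by the ideal of $S_{d-2}\subsetneq S_d$. This gives the generic statement.

Let $a$ be a local function vanishing on $S_d$ and $m$ a local section of $\cT_d$. Then $am$ maps to zero in $\cT_{d-2}$, so it lies in $\cH^0\Phi(\cJ_d)$. It vanishes outside $S_{d-2}$, because there $\cT_d=\cH^0\Phi(\cJ_d)$. By torsion-freeness, $am=0$.
\end{proof}

The next result completes the proof of Theorem~\ref{A}.

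\begin{thm}\label{second}
If $\dim V^r=\rho\ge0$, then $T(V^r)=\Sigma_{r-1}$ as schemes, and $u_{r-1}:\tC^{(r-1)}\to\Sigma_{r-1}$ is birational.
\end{thm}

\begin{proof}
The section $f$ is a regular embedding, and it meets the Cohen--Macaulay variety $Y_{r+1}$ properly. Hence $\bL f^*\cO_{Y_{r+1}}=\cO_{V^r}$ and
\begin{equation}\label{pullback}
\bL f^*I_{r+1}=\cI_{V^r}.
\end{equation}
By (F3), $\cT_{r-1}$ is a line bundle on $T(V^r)$. With the identification in (F3), Theorem~\ref{first} and Proposition~\ref{support} give inclusions of schemes
\[
\Sigma_{r-1}\subset T(V^r)\subset S_{r-1}.
\]
Both ends are integral of dimension $r-1$, so the three schemes coincide. Finally, the degree of $v_{r-1}$ onto its image is the generic rank of $\cT_{r-1}$, which is one.
\end{proof}

\section{The Picard variety of $V^r$ and the proof of Theorem~\ref{B}}

\subsection{The Picard variety of $V^r$}
The following is a coherent counterpart of Debarre's Lefschetz theorems for degeneracy loci \cite{D4}.

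\begin{lem}\label{lefschetz}
If $\dim V^r=\rho\ge2$, then $H^0(\cO_{V^r})=\mathbb C$ and the restriction $\Pic^0A\to\Pic^0V^r$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{pullback} and Proposition~\ref{key}, $\cI_{V^r}$ is built from objects $U^{\otimes a}\otimes(W^*)^{\otimes b}(-s)[i]$ with $s\ge1$ and $i\le h_{r-1}=n-\rho-1$. By Lemma~\ref{transforms}(2), $H^k(\cI_{V^r}\otimes\alpha)=0$ for all $k\le\rho$ and $\alpha\in\widehat A$. So $H^k(A,\alpha)\cong H^k(V^r,\alpha)$ for $k=0,1$.

The case $k=0$ gives $H^0(\cO_{V^r})=\mathbb C$ and shows that the restriction is injective. The case $k=1$, $\alpha=\cO_A$ shows that it is bijective on tangent spaces.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
A second covering of genus $g$ with the same data also has $\dim V^r=\rho$. So it suffices to reconstruct a covering that satisfies this hypothesis.

As in \cite{LN}, we use a remark of Ran \cite{Ra}: a polarization $\xi$ on an abelian variety of dimension $m$ is determined by the class $\xi^c$, for any $0<c<m$. Indeed, if $\xi^c=\xi'^c$, diagonalize the two Hermitian forms simultaneously. Every product of $c$ of the ratios of their diagonal entries is $1$, so all the ratios are $1$.

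(1) Put $d=r-1$. By Theorem~\ref{second}, the triple determines $\Sigma_d\subset P$ up to translation, and $\Sigma_d$ is birational to $\tC^{(d)}$. The Albanese map of a desingularization of $\Sigma_d$ therefore gives the abelian variety $J\tC$, the Abel--Jacobi image of $\tC^{(d)}$ in it, and the homomorphism $1-\sigma:J\tC\to P$. By Poincar\'e's formula and the remark, the image of $\tC^{(d)}$ determines the canonical polarization of $J\tC$ (compare \cite{Ma}).

The involution $\sigma$ of $J\tC$ is now determined. It is $+1$ on the identity component of $\ker(1-\sigma)$ and $-1$ on the complementary abelian subvariety. By the Torelli theorem, an isomorphism of polarized Jacobians is induced up to sign by an isomorphism of curves. Since the automorphisms of $\tC$ act faithfully on $J\tC$, we recover $(\tC,\sigma)$.

(2) By \cite[Thm.~9]{DP}, the class of $V^r$ is $[\Xi]^{n-\rho}$ times a positive constant that depends only on $r$. For $\rho\ge1$ the remark recovers $[\Xi]$, and we apply (1).

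(3) By Lemma~\ref{lefschetz}, $A$ is isomorphic to the dual of $\Pic^0V^r$. Up to translation, the embedding $V^r\subset A$ is the morphism defined by a Poincar\'e bundle on $V^r\times\Pic^0V^r$. Now apply (2). \qed

\section{The hypothesis on the dimension}

\subsection{Stable singularities}
Proposition~\ref{key} and Lemma~\ref{transforms} hold for every covering, so they can also be used to rule out excess dimension.

\begin{prop}\label{stable}
If $g\ge11$ and $C$ has gonality at least $5$, then $\dim V^3=g-7$. Hence $T(V^3)=\tC-\tC$ as schemes, and the abstract scheme $V^3$ determines the covering.
\end{prop}

\begin{proof}
Let $Z_{\rm ex}\subset A=P^+$ be the set of bundles $\pi^*M(E)$ with $h^0(M)\ge2$ and $E\ge0$. We recall why $\dim Z_{\rm ex}\le g-8$ (compare \cite{D3}). Put $e=\deg M$. The divisor $\Nm E\in|\omega_C\otimes M^{-2}|$ determines the bundle up to finitely many choices, which settles the case $e\ge g-2$. For $e\le g-3$, Keem's theorem \cite[p.~200]{ACGH} gives $\dim W^1_e(C)\le e-5$ under our hypotheses. Moreover $\dim|\omega_C\otimes M^{-2}|\le g-3-e$, because $C$ has Clifford index at least $3$.

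On $Y_4\setminus Y_6$ the bundle $K=U\cap W$ has rank $4$, and the conormal bundle is $\Lambda^2K$. There the leading term of the Pfaffian identifies $\cO(-1)$ with $\Lambda^4K$. At $L\in V^3\setminus V^5$, the differentials of the six local equations of $V^3$ are given by the Prym--Petri map \cite[(1.9)]{W1}
\[
\mu:\Lambda^2H^0(L)\to T_L^*A,\qquad s\wedge t\mapsto s\,\sigma^*t-t\,\sigma^*s.
\]
If $\mu$ kills a non-zero $s\wedge t$, then $s/t$ descends to $C$ and $L\in Z_{\rm ex}$. Every pencil in $\Lambda^2\mathbb C^4$ contains a decomposable form, so $\mu$ has rank at least $5$ outside $Z_{\rm ex}$. Also $\dim V^5\le\dim V^3-2$, since $V^5+\Sigma_2\subset V^3$.

Suppose that $\dim V^3>g-7$. Then $\dim V^3=g-6$, and $Z'=Z_{\rm ex}\cup V^5$ has codimension at least $7$. The scheme $V^3\setminus Z'$ has a smooth connected component $Z$ of dimension $g-6$. On $Z$ the kernel of $\mu$ is a line bundle $\kappa$. It is nowhere decomposable, so $\kappa^2\cong\cO_Z(-1)$.

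The complex $F=\bL f^*\cO_{Y_4}(1)$ is locally represented by free modules in degrees $-6,\dots,0$. Its local cohomology along $Z'$ therefore vanishes in degrees $\le0$, and $H^{-1}(F\otimes\alpha)$ can be computed on $A\setminus Z'$. There $F$ is locally the Koszul complex of six functions, five of which have independent differentials. So it has no cohomology below degree $-1$, and $\cH^{-1}(F)=\kappa(1)\cong\kappa^{-1}$ along $Z$. Thus
\[
H^0(Z,\kappa^{-1}\otimes\alpha)\subset H^{-1}(A,F\otimes\alpha).
\]

Choose $D$ general and put $\alpha=W_1\otimes W_2=v_2(\sigma x_1+\sigma x_2)$. Evaluation of sections at $\sigma x_1$ and $\sigma x_2$ gives a non-zero map $\kappa\to\alpha$. Hence
\begin{equation}\label{map}
H^0(A,\bL f^*I_4(1)\otimes\alpha)\to H^0(A,\alpha(1))
\end{equation}
is not injective. Since $\tC$ has no $g^1_4$, the map $v_2$ is birational onto $S_2$. By Proposition~\ref{key} and Lemma~\ref{transforms}, the source of \eqref{map} has dimension at most $h^0(\Lambda^2\cG\otimes\alpha)=1$. So \eqref{map} is zero.

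On the other hand, let $W''$ be obtained from $W$ by replacing $W_1,W_2$ with $W_1',W_2'$. The divisor $\Delta=\{U\cap W''\ne0\}$ of $Y$ contains $Y_4$. It does not contain $f(A)$, because $f^{-1}(\Delta)=\Xi-u_2(x_1+x_2)$. On the fibres of $Y\to A$ it is linearly equivalent to $Y_2$. The Lagrangians transverse to $W'=\bigoplus W'_i$ form a vector bundle over $A$, on which the Pfaffians defining $\Delta$ and $Y_2$ are sections of $\det W^*\otimes\alpha$ and $\det W^*$. Hence $\cO_Y(\Delta)\cong\alpha(1)$. The equation of $\Delta$ now shows that \eqref{map} is non-zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
We use fibre products of double coverings. Over an elliptic base these are the families studied in \cite[\S5]{D2}, whose loci $V^2$ are described in \cite{Ho}.

Let $B$ be a curve of genus $h\ge1$ and let $g>2h$. Take double coverings $C_1\to B$ and $C_2\to B$ with disjoint branch loci, consisting of $2$ and $2(g-2h)$ points, and with involutions $\tau_1,\tau_2$. Put $\tC=C_1\times_BC_2$, with projections $\pi_1,\pi_2$. The involution $\sigma=\tau_1\tau_2$ has no fixed points, and $C=\tC/\sigma$ is a double covering of $B$ of genus $g$.

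Let $P_i$ be the Prym variety of $C_i\to B$. As $\pi_1$ is ramified, $\pi_1^*$ embeds $P_1$ in $P$, and $\dim P_1=h$. The restriction of $\Xi$ to $P_1$ is the polarization $\xi_1$ induced by $JC_1$. It does not depend on $C_2$, and it has degree $2$ if $h=1$.

For $x\in\tC$ put $a(x)=\pi_1^*(1-\tau_1)\pi_1(x)$. These points form a curve that generates $P_1$, and $u_1(x)-u_1(\tau_1x)=a(x)$. So for $w=u_d(y_1+\dots+y_d)$ we have
\[
w-F\subset\Sigma_d,\qquad\text{where }F=\Bigl\{\sum_{i\in J}a(y_i)\Bigm| J\subset\{1,\dots,d\}\Bigr\}\subset P_1.
\]

There is a $d_0$, depending only on $C_1\to B$, such that for $d\ge d_0$ and general $y_i$ no effective divisor of class $\xi_1$ contains $F$. Indeed, if these divisors form a family of dimension $\delta$, take $d_0=h(\delta+1)$; then $F$ contains $\delta+1$ general points of $P_1$. For $h=1$ we may take $d_0=2$, since $F$ then has more than two points.

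Let $d=r-1\ge d_0$ and $\rho\ge0$. Pull back the equation of $\Xi$ to $V^r\times(w+P_1)$. By Theorem~\ref{first} it vanishes on $V^r\times(w-F)$. Restriction of sections from $w+P_1$ to $w-F$ is a map of vector bundles on the scheme $V^r$, and it is injective on every fibre. So the equation vanishes identically, that is, $w+P_1\subset T(V^r)$. As $w$ is general in $\Sigma_d$, we obtain
\begin{equation}\label{invariant}
\Sigma_d+P_1\subset T(V^r),\qquad V^r=T(\Sigma_d+P_1).
\end{equation}
The variety $\Sigma_d+P_1$ has dimension $\min(d+h,n)>d$. For large $g$, the Castelnuovo--Severi inequality shows that the gonality of $C$ is twice that of $B$. Choosing $B$ of gonality at least $k$ proves (2).

For (1) take $h=1$, so that \eqref{invariant} holds for all $r\ge3$. The curve $C$ is bielliptic of genus $g\ge7$, hence not hyperelliptic. Compose $C_1\to B$ with the translation by a point $e$ in a small disc of $B$, and keep $C_2\to B$ fixed. This moves two branch points of $C\to B$ and fixes the others. A curve of genus $g$ has finitely many involutions, so each isomorphism class of $C$ occurs for finitely many $e$.

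The kernel of the isogeny $\pi_1^*+\pi_2^*:P_1\times P_2\to P$ is discrete data, and so are the polarization and the homomorphism $\Nm_{\pi_2}:P\to P_2$. Thus none of them depends on $e$. The identity component of the kernel of $\Nm_{\pi_2}$ is $P_1$, and $\Nm_{\pi_2}$ sends a translate of $\Sigma_1$ onto the fixed curve $(1-\tau_2)C_2$. Hence $\Sigma_1+P_1$ is, up to translation, one of the finitely many components of the preimage of this curve. Its $d$-fold sum is $\Sigma_d+P_1$. By \eqref{invariant}, infinitely many values of $e$ give the same triple $(P,\Xi,V^r)$. \qed

\end{document}
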